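\documentclass[10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathbf D}
\newcommand{\rr}{\mathrm R}
\newcommand{\dl}{\mathrm L}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\lt}{\otimes^{\mathrm L}}
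\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\title{Almost Coherence of Higher Direct Images without Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~He proved that higher direct images under a flat proper morphism of finite presentation, between schemes with almost coherent structure sheaves, preserve almost coherence. We remove both flatness and the assumption on the structure sheaf of the source when the base ring of almost algebra is local with uncountable residue field. We do the same for ordinary coherence, and thereby replace universal coherence by coherence in Kiehl's finiteness theorem. Over $\cO_{\mathbb C_p}$, on the other hand, we construct a counterexample without flatness. Over an arbitrary base ring we find the necessary and sufficient condition that replaces flatness.
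\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{para}
Grothendieck's finiteness theorem for proper morphisms was extended to non-Noetherian schemes by Kiehl \cite[2.9']{Kiehl}. His result implies that, if $f:X\to S$ is proper and of finite presentation and $\cO_S$ is \emph{universally coherent}, then the functors $\rr^qf_*$ preserve coherent modules. Universal coherence means that locally on $S$ all polynomial rings in finitely many variables over $\cO_S$ are coherent. It is strictly stronger than coherence \cite[7.3.13]{Glaz}.

Faltings' approach to $p$-adic Hodge theory requires an analogue in almost algebra. Let $R$ be a ring and $\fm$ an ideal which, for every $l\geq1$, is generated by the $l$-th powers of its elements. All modules over schemes in this article are quasi-coherent. Our starting point is the following theorem.
\end{para}

\begin{thm}[{He \cite[7.1]{He}}]\label{thm:He}
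Let $f:X\to S$ be a flat proper morphism of finite presentation of $R$-schemes, with $\cO_X$ and $\cO_S$ almost coherent. Then the functors $\rr^qf_*$ preserve almost coherent modules.
\end{thm}

\begin{para}
Abbes and Gros had obtained this conclusion when $\cO_S$ is universally coherent \cite[2.8.14]{AG}, and when $f$ is flat and projective and $\cO_S$ is universally almost coherent \cite[2.8.18]{AG}. Zavyalov extended the first result to formal schemes \cite[5.1.6]{Zav}. Outside almost algebra, Hall and Li \cite{HL} recently extended Kiehl's theorem on relatively pseudo-coherent complexes to algebraic stacks. Each of these results has a hypothesis which provides finite free resolutions, or approximate ones, over polynomial rings on $S$. We ask whether such a hypothesis is needed. Our main theorem is as follows.
\end{para}

\begin{thm}[see Section \ref{sec:main}]\label{thm:main}
Let $f:X\to S$ be a proper morphism of finite presentation of $R$-schemes, with $\cO_S$ almost coherent. Assume one of the following conditions:
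\begin{enumerate}
\item $\fm=R$, so that almost coherence is ordinary coherence;
\item $R$ has an uncountable subset in which any two distinct elements differ by a unit (for instance, $R$ is local with uncountable residue field);
\item $\cO_S$ is universally almost coherent;
\item $\cO_X$ is almost coherent and $f$ is pseudo-coherent (for instance, flat).
\end{enumerate}
Then $\rr^qf_*\cM$ is almost coherent for every almost coherent $\cO_X$-module $\cM$ and every $q\in\NN$.
\end{thm}

Case (4) contains \ref{thm:He}, and case (3) contains both results of Abbes and Gros. Cases (1) and (2) impose no further condition on $f$, $X$ or $S$. In particular, \emph{proper morphisms of finite presentation to a scheme with coherent structure sheaf preserve coherence}; I have not found this statement in the literature. The cardinality condition in (2) is not an artifact of the proof.

\begin{thm}[see Section \ref{sec:example}]\label{thm:example}
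Let $R$ be a non-discrete valuation ring of rank one with maximal ideal $\fm$. Assume that $R/\varpi R$ is countable for some nonzero $\varpi\in\fm$. There are an $R/\varpi R$-algebra $A$ and elements $a,b\in A$ such that the projection
\[
f:X=\{aT_1-bT_0=0\}\subseteq\PP^1_A\longrightarrow S=\Spec A
\]
has the following properties: $\cO_X$ and $\cO_S$ are almost coherent, but $f_*\cO_X$ is not.
\end{thm}

\begin{cor}\label{cor:dichotomy}
Let $K$ be a complete discretely valued field, let $R$ be $\cO_{\overline K}$ or its completion, and let $\fm$ be the maximal ideal. Theorem \ref{thm:He} holds over $(R,\fm)$ without the word ``flat'' if and only if the residue field of $K$ is uncountable.
\end{cor}

Indeed, if the residue field is countable, then $K$ has a countable dense subfield. Its algebraic closure is dense in $\overline K$, so $R/\varpi R$ is countable.

\begin{para}
For arbitrary $(R,\fm)$, we prove an almost version of Kiehl's theorem and of its converse (\ref{thm:kiehl}). It shows that, when $f$ is proper and of finite presentation, $S$ is affine, and $\cO_X$, $\cO_S$ are almost coherent, the conclusion of \ref{thm:He} holds \emph{if and only if} $\cO_X$ is almost pseudo-coherent relative to $S$ (\ref{cor:criterion}). The proofs proceed as follows.
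\begin{enumerate}
\item An almost coherent module has approximate finite presentations, but a priori no longer resolutions over polynomial rings. Pushing forward along $\PP^1$ usually costs one step of a resolution. We show that there is no loss if the restrictions to sufficiently many disjoint sections are almost pseudo-coherent (Section \ref{sec:line}). For $\fm=R$ one section suffices, and the argument resembles the proof of Hilbert's basis theorem. In general, the pigeonhole principle prevents the errors from accumulating.
\item Noetherian approximation and Chow's lemma transfer the problem to a product of projective lines (Section \ref{sec:kiehl}). An induction on supports supplies the information needed along the sections (Section \ref{sec:main}).
\item Over a countable ring the errors can accumulate. We construct modules which satisfy any given finite set of flatness conditions up to a small error, and whose pullback to a blow-up is nearly zero. A diagonal argument assembles them into the counterexample (Section \ref{sec:example}). The construction is guided by an analogy with Herrero's theorem that a normal operator with connected spectrum containing $0$ is a limit of nilpotent operators \cite{Her}.
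\end{enumerate}
\end{para}

\section{Notation and Conventions}

\begin{para}\label{para:basic}
Rings are commutative. Let $B$ be an $R$-algebra and $\pi\in R$. A $B$-module $M$ is \emph{$\pi$-null} if $\pi M=0$, and \emph{of $\pi$-finite type} if $\pi M$ lies in a finitely generated submodule. It is \emph{almost zero}, resp.\ \emph{of almost finite type}, if this holds for all $\pi\in\fm$. It is \emph{almost coherent} if $M$ and the kernels of all maps $B^r\to M$ are of almost finite type. A \emph{$\pi$-isomorphism} is a map with $\pi$-null kernel and cokernel. We use the following facts from \cite[6.2--6.7]{He}.
\begin{enumerate}
\item Being of $\pi$-finite type ($\pi\in\fm$) and being almost coherent are Zariski local on $\Spec B$.
\item Almost coherent modules are stable under kernels, cokernels and extensions.
\item Let $l\geq1$. If for every $\pi\in\fm$ there is a $\pi^l$-isomorphism from an almost coherent module to $M$, then $M$ is almost coherent.
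\end{enumerate}
If $J\subseteq B$ is a finitely generated ideal, the definition shows that a $B/J$-module is almost coherent over $B/J$ if and only if it is so over $B$.
\end{para}

\begin{para}\label{para:null}
For a scheme $X$, let $\dd^-(X)$ be the derived category of bounded above complexes with quasi-coherent cohomology, and $\dd^{\leq b}(X)$ the subcategory of those with no cohomology in degrees $>b$. We use the same notation for rings. Let $\Theta$ be an $R$-linear triangulated functor between such categories which preserves each $\dd^{\leq n}$. Let $K\in\dd^{\leq b}$ and $m\leq b+1$. Filtering $K$ by its truncations gives:
\[
\text{if $H^i(K)$ is $\pi$-null for $i\geq m$, then $H^i(\Theta K)$ is $\pi^{b-m+1}$-null for $i\geq m$.}
\]
\end{para}

\section{Almost Pseudo-coherent Complexes}

We adapt the classical description of pseudo-coherence by infinite products; see \cite{Zhang} for a related description of almost coherent rings. The approximations in \ref{prop:approx} are a variant of the pseudo resolutions of \cite[\S4]{He}.

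\begin{para}\label{para:Phi}
Let $B$ be an $R$-algebra and $I$ a set. For $K\in\dd^-(B)$, represented by a bounded above complex of projective modules, put
\[
\Phi_I(K)=\mathrm{Cone}(K\otimes_BB^I\longrightarrow K^I).
\]
This is a $B$-linear triangulated functor. It kills perfect complexes and preserves each $\dd^{\leq m}(B)$. If $K\in\dd^{\leq m}(B)$ and $M=H^m(K)$, then $H^m\Phi_I(K)$ is the quotient of $M^I$ by the families contained in a finitely generated submodule of $M$. Taking $I=M$, we see that $M$ is of $\pi$-finite type if and only if $H^m\Phi_I(K)$ is $\pi$-null for all $I$.
\end{para}

\begin{defn}
A complex $K\in\dd^-(B)$ is \emph{almost $m$-pseudo-coherent} if $H^i\Phi_I(K)$ is almost zero for all $i\geq m$ and all sets $I$. It is \emph{almost pseudo-coherent} if this holds for every $m$.
\end{defn}

Almost $m$-pseudo-coherent complexes are stable under extensions, direct summands and the shift $[1]$. They include $\dd^{\leq m-1}(B)$. Almost pseudo-coherent complexes form a triangulated subcategory containing the pseudo-coherent ones.

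\begin{lem}\label{lem:top}
Let $m\leq b$, let $K\in\dd^{\leq b}(B)$ be almost $m$-pseudo-coherent, and let $\pi\in\fm$. If $H^i(K)$ is $\pi$-null for $i>m$, then $H^m(K)$ is of $\pi^{b-m+1}$-finite type.
\end{lem}
\begin{proof}
In the exact sequence $H^{m-1}\Phi_I(\tau^{>m}K)\to H^m\Phi_I(\tau^{\leq m}K)\to H^m\Phi_I(K)$, the first term is $\pi^{b-m}$-null and the last is $\pi$-null. Apply \ref{para:Phi}.
\end{proof}

\begin{prop}\label{prop:approx}
Let $Y$ be $\Spec B$ or $\PP^1_B$. Call a complex \emph{elementary} if it is obtained by finitely many shifts and cones from $\cO_Y$, resp.\ from the sheaves $\cO_Y(d)$. For $K\in\dd^{\leq b}(Y)$, the following are equivalent:
\begin{enumerate}
\item $\RG(U,K)$ is almost $m$-pseudo-coherent for each member $U$ of some affine open covering of $Y$.
\item There is $l\geq1$ such that for every $\pi\in\fm$ there is a distinguished triangle $F\to K\to N\to F[1]$, with $F$ elementary, $N\in\dd^{\leq b}(Y)$, and $\cH^i(N)$ $\pi^l$-null for $i\geq m$.
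\item $\dl g^*K$ is almost $m$-pseudo-coherent for every morphism $g:\Spec B'\to Y$.
\end{enumerate}
\end{prop}
\begin{proof}
Applying \ref{para:null} to $\Phi_I\circ\dl g^*$ shows that (2) implies (3), and (3) clearly implies (1). We deduce (2) from (1) by descending induction on $m$. For $m>b$ take $F=0$. Suppose that the triangle has been constructed for $m+1$. Then $N$ satisfies (1), so $\cH^m(N)$ is of $\pi^{l'}$-finite type by \ref{lem:top}, where $l'=l(b-m+1)$.

If $Y$ is affine, each section of $\cH^m(N)$ comes from a morphism $\cO_Y[-m]\to N$. If $Y=\PP^1_B$, each section over a standard chart $U$ comes from a morphism $\cO_Y(-e)[-m]\to N$, since $H^m(U,N)=\varinjlim_e H^m(Y,N(e))$. So there is a finite sum $F'$ of these line bundles and a morphism $F'[-m]\to N$ with $\pi^{l'}$-null cokernel on $\cH^m$. Its cone $N'$ has the same cohomology as $N$ in degrees $>m$. The composite $K\to N\to N'$ gives the required triangle, by the octahedral axiom.
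\end{proof}

Thus almost $m$-pseudo-coherence is Zariski local and stable under derived base change. In particular it makes sense on any quasi-compact $R$-scheme.

\begin{lem}\label{lem:properties}
Let $B'\to B$ be a homomorphism of $R$-algebras and $K\in\dd^-(B)$.
\begin{enumerate}
\item An almost coherent $B$-module is almost $(-1)$-pseudo-coherent.
\item Assume that $B$ is almost coherent. If $K$ is almost $m$-pseudo-coherent, then $H^i(K)$ is almost coherent for $i>m$. If all $H^i(K)$ are almost coherent, then $K$ is almost pseudo-coherent.
\item If $B$ is almost pseudo-coherent as a $B'$-module and $K$ is almost pseudo-coherent over $B$, then $K$ is so over $B'$.
\item If $K$ is almost $m$-pseudo-coherent over $B'$, then so is $K\otimes_BG$ for every complex $G$ of finite free $B$-modules in degrees $\leq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $\pi\in\fm$, choose $B^r\to M$ with $\pi$-null cokernel, and then a map from $B^{r'}$ to its kernel with $\pi$-null cokernel. This verifies \ref{prop:approx}(2).

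(2) Elementary complexes have almost coherent cohomology. In \ref{prop:approx}(2), the map $H^i(F)\to H^i(K)$ is a $\pi^l$-isomorphism for $i>m$, which gives the first assertion. For the second, repeat the construction in the proof of \ref{prop:approx}: every $N$ that occurs has almost coherent cohomology.

(3) In \ref{prop:approx}(2), $F$ is almost pseudo-coherent over $B'$. Apply \ref{para:null} to $N$, regarded as a complex over $B'$.

(4) By the stupid filtration of $G$, the complex $K\otimes_BG$ is a finite extension of complexes $K[j]$, $j\geq0$, and of an object of $\dd^{\leq m-1}$.
\end{proof}

\begin{defn}\label{defn:relative}
Let $A$ be an $R$-algebra and $X$ an $A$-scheme of finite presentation. We call $K\in\dd^-(X)$ \emph{almost $m$-pseudo-coherent relative to $A$} if $\RG(U,K)$ is almost $m$-pseudo-coherent over $A[T_1,\dots,T_r]$ for every affine open $U\subseteq X$ and every surjection of $A$-algebras $A[T_1,\dots,T_r]\to\cO_X(U)$. We omit $m$ if this holds for all $m$.
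\end{defn}

The kernels of these surjections are finitely generated. By \ref{para:basic} and \ref{lem:properties}(1), \emph{every almost coherent $\cO_X$-module is almost $(-1)$-pseudo-coherent relative to $A$}.

\section{Products of Projective Lines}\label{sec:line}

Call a subset $\Sigma\subseteq R$ \emph{admissible} if its distinct elements differ by units, and if either $\Sigma$ is uncountable, or $\Sigma\neq\emptyset$ and $\fm=R$. Let $B$ be an $R$-algebra. For $c\in R$, the form $\ell_c=T_1-cT_0$ defines a section of $\PP^1_B$. We write $\cN|_c$ for the underived restriction of a module $\cN$ to this section. For a complex $K$, we write $K_c$ for the cone of $\ell_c:K(-1)\to K$.

\begin{lem}\label{lem:vanishing}
Let $\Sigma$ be admissible and $\pi\in R$, with $\pi=1$ if $\Sigma$ is countable. Let $\cN$ be a module on $\PP^1_B$ such that $\cN|_c$ is of $\pi$-finite type for all $c\in\Sigma$. Then $H^1(\PP^1_B,\cN(d))$ is $\pi$-null for some $d\geq0$.
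\end{lem}
\begin{proof}
Let $\cN_d\subseteq\cN$ be the image of $H^0(\cN(d))\otimes\cO(-d)$. These submodules increase and exhaust $\cN$. So for each $c\in\Sigma$, the module $(\cN/\cN_d)|_c$ is $\pi$-null for large $d$. If $\Sigma$ is uncountable, a single $d$ works for an infinite sequence of distinct elements $c_1,c_2,\dots$ of $\Sigma$. Otherwise take a constant sequence $c_1=c_2=\cdots$ and a $d$ that works for $c_1$.

Put $\mathcal Q=(\cN/\cN_d)(d)$. Since $\cN_d(d)$ is globally generated, $H^1(\cN(d))=H^1(\mathcal Q)$. A class $\xi\in H^1(\mathcal Q)$ is killed by powers of $T_0$ and $T_1$, because the standard charts are affine. Hence it is killed by $\ell=\ell_{c_1}\cdots\ell_{c_r}$ for large $r$. The kernel of $\ell:\mathcal Q\to\mathcal Q(r)$ is a module on the affine scheme $\{\ell=0\}$, so it has no $H^1$. Therefore $\xi$ lies in the image of a connecting map from $H^0(\mathcal Q(r)/\ell\mathcal Q)$. In the uncountable case the sections are disjoint, so this group is $\bigoplus_i\mathcal Q|_{c_i}$, which is $\pi$-null. In the other case it is zero.
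\end{proof}

\begin{prop}\label{prop:line}
Let $K\in\dd^-(\PP^1_B)$.
\begin{enumerate}
\item $K$ is almost pseudo-coherent if and only if $\RG(K(d))$ is so for all $d\in\ZZ$.
\item Let $\Sigma$ be admissible. If $K$ is almost $m$-pseudo-coherent and $K_c$ is almost pseudo-coherent for all $c\in\Sigma$, then $\RG(K)$ is almost $m$-pseudo-coherent.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The functor $\RG$ has cohomological dimension at most one and sends elementary complexes to perfect ones. So necessity follows from \ref{prop:approx}(2) and \ref{para:null}. For sufficiency, the Koszul resolution of the diagonal exhibits $K$ as the cone of a morphism $\RG(K(-1))\lt_B\cO(-1)\to\RG(K)\lt_B\cO$.

(2) Fix $\pi\in\fm$, taking $\pi=1$ if $\fm=R$. Choose $F\to K\to N$ as in \ref{prop:approx}(2). The exponents below do not depend on $\pi$, $c$ or $d$. For $c\in\Sigma$, the complex $\RG(N_c)$ is almost pseudo-coherent by (1). Its cohomology groups are the sections of the sheaves $\cH^i(N_c)$, and are $\pi^{2l}$-null for $i\geq m$. By \ref{lem:top}, $\cH^{m-1}(N_c)$ is of $\pi^{l_1}$-finite type for some $l_1$. The exact sequence
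\[
0\longrightarrow\cH^{m-1}(N)|_c\longrightarrow\cH^{m-1}(N_c)\longrightarrow\cH^m(N)(-1)
\]
shows that $\cH^{m-1}(N)|_c$ is of $\pi^{l_1+l}$-finite type. By \ref{lem:vanishing}, there is $d\geq0$ such that $H^1(\cH^{m-1}(N)(d))$ is $\pi^{l_1+l}$-null. Then $H^i(\PP^1_B,N(d))$ is $\pi^{l_1+2l}$-null for all $i\geq m$. As $\RG(F(d))$ is perfect, \ref{para:null} shows that $H^i\Phi_I\RG(K(d))$ is $\pi^{l_2}$-null for $i\geq m$ and some $l_2$.

Finally, for $c\in\Sigma$ the cone of $\ell_c^d:K\to K(d)$ is a finite extension of copies of $K_c$. Its complex of global sections is therefore almost pseudo-coherent. Hence $H^i\Phi_I\RG(K)$ is $\pi^{l_2+1}$-null for $i\geq m$. Varying $\pi$ finishes the proof.
\end{proof}

On $P=(\PP^1_B)^n$ we have twists $K(d)$ for $d\in\ZZ^n$. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$, let $\ell_{i,c}$ be the form $\ell_c$ on the $i$-th factor, and let $K_{i,c}$ be the cone of $\ell_{i,c}:K(-e_i)\to K$.

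\begin{cor}\label{cor:product}
Let $K\in\dd^-(P)$.
\begin{enumerate}
\item $K$ is almost pseudo-coherent if and only if $\RG(P,K(d))$ is so for all $d\in\ZZ^n$.
\item Let $\Sigma_1,\dots,\Sigma_n$ be admissible. If $K$ is almost $m$-pseudo-coherent and $K_{i,c}$ is almost pseudo-coherent for all $i$ and $c\in\Sigma_i$, then $\RG(P,K)$ is almost $m$-pseudo-coherent.
\end{enumerate}
\end{cor}
\begin{proof}
We use induction on $n$, applying \ref{prop:line} over the affine opens of the target of the projection $g:P\to(\PP^1_B)^{n-1}$. By \ref{prop:line}(1), $K$ is almost pseudo-coherent if and only if all $\rr g_*(K(je_n))$, $j\in\ZZ$, are. This gives (1). In (2), $\rr g_*K$ is almost $m$-pseudo-coherent by \ref{prop:line}(2). For $i<n$ and $c\in\Sigma_i$, the complex $(\rr g_*K)_{i,c}=\rr g_*(K_{i,c})$ is almost pseudo-coherent by \ref{prop:line}(1). So the induction hypothesis applies to $\rr g_*K$.
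\end{proof}

\section{Kiehl's Theorem in Almost Algebra}\label{sec:kiehl}

\begin{para}\label{para:transform}
Let $A$ be an $R$-algebra and $X$ a proper $A$-scheme of finite presentation. By Noetherian approximation \cite[\S8]{EGA4}, $X=X_0\otimes_{A_0}A$ for a Noetherian subring $A_0\subseteq A$ and a proper $A_0$-scheme $X_0$. Put $P_0=(\PP^1_{A_0})^n$ and $P=(\PP^1_A)^n$. We name the projections as follows:
\[
h:X\to X_0,\qquad h':X\times_AP\to X_0\times_{A_0}P_0,\qquad p_0:X_0\times_{A_0}P_0\to X_0,\qquad X\xleftarrow{\ p\ }X\times_AP\xrightarrow{\ q\ }P.
\]
For a closed subscheme $Y\subseteq X_0\times_{A_0}P_0$, a complex $K\in\dd^-(X)$ and $d\in\ZZ^n$, put
\[
\Psi(K)=\rr q_*(p^*K\lt\dl h'^*\cO_Y),\qquad G_d=\rr p_{0*}\cO_Y(d).
\]
By Grothendieck's theorem, $G_d\in\dd^b_{\mathrm{coh}}(X_0)$. Since $p_0$ is flat, Tor-independent base change and the projection formula \cite[08IB, 08EU]{Stacks} give
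\begin{equation}\label{eq:transform}
\RG(P,\Psi(K)(d))\cong\RG(X,K\lt\dl h^*G_d).
\end{equation}
These isomorphisms are $A$-linear and commute with multiplication by the homogeneous coordinates.

We also note that if $U_0\subseteq X_0$ is open and $U_0\to\Af^r_{A_0}$ is a closed immersion, then its graph is closed in $X_0\times\Af^r_{A_0}$, being proper over $\Af^r_{A_0}$.
\end{para}

We need Chow's lemma in the following form. The proof is the usual one.

\begin{lem}\label{lem:chow}
Let $Z\subseteq X_0$ be an integral closed subscheme. There are a dense open $U_0\subseteq Z$ and functions $x_1,\dots,x_n\in\cO_Z(U_0)$ such that the schematic closure $Y\subseteq Z\times P_0$ of the graph of $(x_1,\dots,x_n):U_0\to P_0$ maps to $P_0$ by a closed immersion.
\end{lem}
\begin{proof}
Cover $Z$ by finitely many nonempty affine opens $Z_j$, and let $U_0$ be their intersection. Let $x_1,\dots,x_n$ be the concatenation of finite lists of generators of the $A_0$-algebras $\cO_Z(Z_j)$. Let $P_j\subseteq P_0$ be the open set where the coordinates belonging to $Z_j$ are finite. By the last remark of \ref{para:transform}, the part of $Y$ over $P_j$ lies in the product of the graph of $Z_j$ with the remaining projective lines. It is therefore a closed subscheme of $P_j$. The part of $Y$ over $Z_j$ maps into $P_j$, so the $P_j$ cover the image of $Y$. As $Y\to P_0$ is proper, it is a closed immersion.
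\end{proof}

\begin{lem}\label{lem:kernel}
Assume that $Y\to P_0$ is a closed immersion. If $K$ is almost $m$-pseudo-coherent relative to $A$, then $\Psi(K)$ is almost $m$-pseudo-coherent.
\end{lem}
\begin{proof}
We may work over an affine open $\Spec E_0\subseteq P_0$ over which $Y$ lies in $\Spec B_0\times\Spec E_0$ for an affine open $\Spec B_0\subseteq X_0$. Put $E=E_0\otimes_{A_0}A$ and $U=h^{-1}(\Spec B_0)$. Let $G$ be a resolution of $\cO_Y$ by finite free $B_0\otimes_{A_0}E_0$-modules. Then $\Psi(K)$ is given over $E$ by
\[
K'=(\RG(U,K)\otimes_AE)\otimes_{B_0\otimes_{A_0}E_0}G.
\]
Choose generators $t_1,\dots,t_r$ of the $A_0$-algebra $B_0$, and let $T_i$ act as $t_i$. By base change and \ref{lem:properties}(4), $K'$ is almost $m$-pseudo-coherent over $E[T_1,\dots,T_r]$.

Choose $\tau_i\in E_0$ with the same image in $\cO_Y$ as $t_i$. Then $T_i-\tau_i$ is null-homotopic on $G$, hence on $K'$. The derived base change of $K'$ along $T_r\mapsto\tau_r$ is the cone of $T_r-\tau_r$, which is $K'\oplus K'[1]$. So $K'$ is almost $m$-pseudo-coherent over $E[T_1,\dots,T_{r-1}]$. We remove the other variables in the same way.
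\end{proof}

\begin{thm}\label{thm:kiehl}
Let $A$ be any $R$-algebra, $X$ a proper $A$-scheme of finite presentation, and $K\in\dd^-(X)$. Then $K$ is almost pseudo-coherent relative to $A$ if and only if $\RG(X,K\lt G)$ is almost pseudo-coherent for every pseudo-coherent complex $G$ on $X$.
\end{thm}

For $\fm=R$, necessity is Kiehl's theorem and sufficiency is also known; see \cite{Hall} and the sections on characterizing pseudo-coherent complexes in \cite{Stacks}. We follow the graph argument of the latter for sufficiency.

\begin{proof}
Let $K$ be almost pseudo-coherent relative to $A$. By \ref{lem:properties}(4) so is $K\lt G$, so it is enough to treat $G=\cO_X$. The objects $G'\in\dd^b_{\mathrm{coh}}(X_0)$ for which $\RG(X,K\lt\dl h^*G')$ is almost pseudo-coherent form a triangulated subcategory $\mathscr T$. We show that $\mathscr T$ is the whole category. By Noetherian induction and d\'evissage \cite[01YF]{Stacks}, it suffices to show that $\cO_Z\in\mathscr T$ for an integral closed subscheme $Z$, assuming that $\mathscr T$ contains all objects supported on proper closed subsets of $Z$. Take $Y$ as in \ref{lem:chow}. By \ref{lem:kernel}, \ref{cor:product}(1) and \eqref{eq:transform}, $G_0\in\mathscr T$. The cone of $\cO_Z\to G_0$ is supported on $Z\setminus U_0$, so $\cO_Z\in\mathscr T$.

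Conversely, assume the condition on $\RG$. Let $U\subseteq X$ be affine open and $U\to\Af^n_A$ a closed immersion. We may choose $A_0$ so that both descend, to an open $U_0\subseteq X_0$ and a closed immersion $U_0\to\Af^n_{A_0}$. Let $Y$ be the schematic closure of the graph in $X_0\times P_0$. The complexes $\dl h^*G_d$ are pseudo-coherent, so $\Psi(K)$ is almost pseudo-coherent by \eqref{eq:transform} and \ref{cor:product}(1). Over $\Af^n_{A_0}$, the scheme $Y$ equals the graph, and $\cO_Y$ has its Koszul resolution. Thus the restriction of $\Psi(K)$ to $\Af^n_A$ is $\RG(U,K)$, regarded as a complex over $A[T_1,\dots,T_n]$.
\end{proof}

\begin{cor}\label{cor:criterion}
Assume moreover that $A$ and $\cO_X$ are almost coherent. The following are equivalent:
\begin{enumerate}
\item $H^q(X,\cM)$ is almost coherent for all almost coherent $\cO_X$-modules $\cM$ and all $q$.
\item $\cO_X$ is almost pseudo-coherent relative to $A$.
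\end{enumerate}
\end{cor}
\begin{proof}
Assume (2). By \ref{lem:properties}(2) and (3), $\cM$ is almost pseudo-coherent relative to $A$. Then (1) follows from \ref{thm:kiehl} and \ref{lem:properties}(2). Assume (1). A pseudo-coherent complex $G$ has almost coherent cohomology sheaves. By the hypercohomology spectral sequence, $\RG(X,G)$ has almost coherent cohomology, so it is almost pseudo-coherent. Apply \ref{thm:kiehl} to $K=\cO_X$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{para}
We prove \ref{thm:main}. The question is local on $S$, so let $S=\Spec A$ with $A$ almost coherent. Call an almost coherent $\cO_X$-module $\cM$ \emph{good} if all $H^q(X,\cM)$ are almost coherent. We must show that every $\cM$ is good.

Case (4) follows from \ref{cor:criterion}; recall that flat morphisms of finite presentation are pseudo-coherent \cite[0695]{Stacks}. In case (3) we may assume that all $A[T_1,\dots,T_r]$ are almost coherent. Then $\cM$ is almost pseudo-coherent relative to $A$ by \ref{para:basic} and \ref{lem:properties}(2), and \ref{thm:kiehl} applies.

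We turn to cases (1) and (2), assuming $R\neq0$. Let $\Sigma$ be $\{0,1\}$ in case (1), and the given uncountable set in case (2). Then $\Sigma$ is admissible, and remains so when one element is removed. Good modules are stable under extensions. By the hypercohomology spectral sequence and \ref{lem:properties}(2), $\RG(X,K)$ is almost pseudo-coherent whenever $K\in\dd^-(X)$ has good cohomology sheaves.

Choose $X_0$ as in \ref{para:transform}. By Noetherian induction on closed subschemes of $X_0$, we may assume that every almost coherent module killed by a nonzero ideal of $\cO_{X_0}$ is good. If $X_0$ is nonempty and not integral, there are nonzero ideals with $\cI_1\cI_2=0$. Then $\cI_1\cM$ and $\cM/\cI_1\cM$ are good, and so is $\cM$. We may therefore assume that $X_0$ is integral. Apply \ref{lem:chow} to $Z=X_0$, obtaining $U_0$, $x_1,\dots,x_n$ and $Y$. Put $U=h^{-1}(U_0)$.
\end{para}

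\begin{lem}\label{lem:boundary}
An almost coherent $\cO_X$-module $\cM$ with $\cM|_U=0$ is good.
\end{lem}
\begin{proof}
Let $\cI\subseteq\cO_{X_0}$ be the ideal of $X_0\setminus U_0$. The submodule $\cM_e\subseteq\cM$ of sections killed by $\cI^e$ is locally the kernel of a map $\cM\to\cM^r$. It is almost coherent, and good since $\cI^e\neq0$. For $\pi\in\fm$, the quotient $\cM/\cM_e$ is $\pi$-null for large $e$, because $\cM$ is of $\pi$-finite type. Then $H^q(X,\cM_e)\to H^q(X,\cM)$ is a $\pi$-isomorphism, and \ref{para:basic}(3) applies.
\end{proof}

\begin{para}
For an almost coherent module $\cM$, let $J(\cM)$ be the set of $i\in\{1,\dots,n\}$ such that $x_i-c_i$ kills $\cM|_U$ for some $c_i\in\Sigma$. We prove that $\cM$ is good by descending induction on $|J(\cM)|$. Put $\Sigma_i=\Sigma\setminus\{c_i\}$ for $i\in J(\cM)$, and $\Sigma_i=\Sigma$ otherwise.
\end{para}

\begin{lem}\label{lem:slices}
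For every $i$ and every $c\in\Sigma_i$, the complex $\Psi(\cM)_{i,c}$ is almost pseudo-coherent.
\end{lem}
\begin{proof}
For $d\in\ZZ^n$, let $N$ be the cone of
\[
\ell_{i,c}:\cM\lt\dl h^*G_{d-e_i}\longrightarrow\cM\lt\dl h^*G_d.
\]
Locally, the source and the target are complexes whose terms are finite sums of copies of $\cM$. So the cohomology sheaves of $N$ are almost coherent. Over $U$, the complex $N$ is the cone of $x_i-c$ on $\cM|_U$.

If $i\in J(\cM)$, then $x_i-c$ acts on $\cM|_U$ as the unit $c_i-c$. Hence $N|_U=0$, and the sheaves $\cH^j(N)$ are good by \ref{lem:boundary}. If $i\notin J(\cM)$, then $J(\cH^j(N))\supseteq J(\cM)\cup\{i\}$, and they are good by induction. In both cases $\RG(X,N)$ is almost pseudo-coherent. By \eqref{eq:transform}, it is isomorphic to $\RG(P,\Psi(\cM)_{i,c}(d))$. We conclude by \ref{cor:product}(1).
\end{proof}

The module $\cM$ is almost $(-1)$-pseudo-coherent relative to $A$, so $\Psi(\cM)$ is almost $(-1)$-pseudo-coherent by \ref{lem:kernel}. By \ref{lem:slices} and \ref{cor:product}(2), the same holds for
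\[
\RG(P,\Psi(\cM))\cong\RG(X,\cM\lt\dl h^*G_0).
\]
The cone of $\cM\to\cM\lt\dl h^*G_0$ has almost coherent cohomology sheaves which vanish on $U$. They are good by \ref{lem:boundary}. Hence $\RG(X,\cM)$ is almost $(-1)$-pseudo-coherent. By \ref{lem:properties}(2), $H^q(X,\cM)$ is almost coherent for all $q\geq0$. This completes the induction and the proof of \ref{thm:main}.\qed

\section{A Counterexample over Countable Valuation Rings}\label{sec:example}

In this section we prove \ref{thm:example}. We use two standard facts about a valuation ring: its flat algebras of finite type are of finite presentation \cite[053E]{Stacks}, and its algebras of finite presentation are coherent \cite[\S7.3]{Glaz}.

\begin{para}
The assertion depends only on $R/\varpi R$. Intersecting $R$ with a suitable countable subfield of its fraction field does not change this quotient, so we may assume that $R$ is countable. Passing to a Gauss extension, whose maximal ideal is generated by $\fm$, we may also assume that the residue field $k$ is infinite. Let $C$ be the fraction field. Normalize the valuation by $v(\varpi)=2$, and fix $s\in R$ with $0<v(s)<1$.

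Endow $C'=C(u)$ with the Gauss valuation. Its valuation ring $R'$ has residue field $k(u)$. For $\rho\in[0,1]$, let $v_\rho$ be the valuation on $C'(W)$ given by $v_\rho(\sum c_iW^i)=\min_i(v(c_i)+i\rho)$. Put
\[
E=\{x\in C'(W)\mid v_\rho(x)\geq0\text{ for all }\rho\in[0,1]\},\qquad D=E\cap C(W).
\]
The domain $E$ is countable, $u$ is a unit of $E$, and $\varpi/W\in\fm E$. By a \emph{model} we mean an $R$-subalgebra of $E$ generated by $W$ and finitely many elements of $\fm E$. Models are of finite presentation over $R$.
\end{para}

\begin{lem}\label{lem:bezout}
Every finitely generated ideal of $E$ is generated by an element of $D$.
\end{lem}
\begin{proof}
Write the generators as $q_i/q$ with $q_i,q\in C'[W]$. Since $k$ is infinite, we can choose $c_i\in R$ such that each coefficient of $\sum c_iq_i$ has the least of the valuations of the corresponding coefficients of the $q_i$. Then $z=\sum c_iq_i/q$ satisfies $v_\rho(z)=\min_iv_\rho(q_i/q)$ for all $\rho$, so it generates the ideal. Replace each coefficient of its numerator and denominator by an element of $C$ of the same valuation. This multiplies $z$ by a unit of $E$.
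\end{proof}

\begin{lem}\label{lem:model}
Every finite subset of $\fm E$ lies in a model $B$ with $B=B[u]\cap B[u^{-1}]$.
\end{lem}
\begin{proof}
Let $B_0$ be the model generated by the subset, and put $B=B_0[u]\cap B_0[u^{-1}]$. Then $B=B[u]\cap B[u^{-1}]$. The spectra of $B_0[u]$ and $B_0[u^{-1}]$ glue to a closed subscheme of $\PP^1_{B_0}$ of finite presentation, whose ring of global sections is $B$. By Kiehl's theorem, $B$ is finite over $B_0$.

It remains to see that $B\subseteq R[W]+\fm E$. An element of $B$ is congruent modulo $\fm E$ both to some $p_1\in R[W,u]$ and to some $p_2\in R[W,u^{-1}]$. Since $v_0(p_1-p_2)>0$, the terms of $p_1$ that involve $u$ have coefficients in $\fm$.
\end{proof}

The next statement is a form of the Schwarz lemma.

\begin{lem}\label{lem:schwarz}
Let $g_1,\dots,g_r\in\fm E$ be nonzero, and let $w\in\fm$ have sufficiently small positive valuation. Then each $g_i$ is regular at $W=w$, with value in $R'\setminus\{0\}$. Moreover, for some $n\geq1$, the image $L$ of $R'[W,g_1,\dots,g_r]$ in $C'[W]/(W-w)^n$ satisfies $s\notin WL$.
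\end{lem}
\begin{proof}
Write $g_i=q_i/q$, and let $c$ bound the degrees of $q$, $Wq$ and the $q_i$. Take $\kappa=v(w)\in(0,1)$ smaller than every positive valuation of a root of $q$ or of a $q_i$. Then $v(g_i(w))=v_\kappa(g_i)$, which proves the first assertion. Choose $\eta>0$ such that $v_\rho(W)\geq\eta$ and $v_\rho(g_i)\geq\eta$ on the interval $[\kappa/2,1]$.

Suppose that $\psi=s-Wp$ vanishes to order at least $n$ at $w$, where $p\in R'[W,g_1,\dots,g_r]$. We bound $n$ independently of $p$. The function $\varphi(\rho)=v_\rho(\psi)$ is nonnegative and piecewise linear, and $\varphi(1)=v(s)$. Express $\psi$ as a polynomial over $R'$ in $W,g_1,\dots,g_r$, and let $\psi_e$ be the sum of its terms of degree $<e$. Then $v_\rho(\psi-\psi_e)\geq e\eta$ on $[\kappa/2,1]$. Also $\psi_e=p_e/q^e$ with $\deg p_e\leq ce$, so the slopes of $v_\rho(\psi_e)$ have absolute value at most $ce$. Near any point of the interval where $\varphi<e\eta$, we have $\varphi(\rho)=v_\rho(\psi_e)$. Taking $e=\lfloor\varphi/\eta\rfloor+1$ gives
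\[
|\varphi'|\leq\frac c\eta(\varphi+\eta)\quad\text{on }[\kappa/2,1].
\]
Thus $\log(\varphi+\eta)$ is $(c/\eta)$-Lipschitz, and so $|\varphi'|\leq c_1:=(c/\eta)(v(s)+\eta)\exp(c/\eta)$.

On the other hand, $\psi$ has at least $n$ zeros of valuation $\kappa$, counted with multiplicity, and no pole of that valuation. The slope of $\varphi$ therefore drops by at least $n$ at $\kappa$. Hence $n\leq2c_1$.
\end{proof}

\begin{prop}\label{prop:module}
Let $B$ be a model and let $\alpha\in\fm$ be nonzero, with $\alpha u\in B$. Suppose given finitely many factorizations $W=zz'$ in $D$ with $\alpha z,\alpha z'\in B$. There is a $B/WB$-module $V$, of finite presentation over $R$, such that:
\begin{enumerate}
\item $\pi V\neq0$ for every $\pi\in R$ with $v(\pi)\leq v(s)/2$;
\item the cokernels of $\alpha T-\alpha u$ and of $\alpha-\alpha uT$ on $V[T]$ are killed by $\alpha$;
\item $\alpha^3\Ker(\alpha z:V\to V)\subseteq\alpha z'V$ for each given factorization.
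\end{enumerate}
\end{prop}
\begin{proof}
Write $B=R[W,b_1,\dots,b_r]$ with nonzero $b_i\in\fm E$, including $\alpha u$ and all the $\alpha z$, $\alpha z'$. The relations among the $b_i$ over $R[W]$ are generated by polynomials of degree at most some $d\geq1$. Choose a nonzero $\delta\in\fm$ with $g_i=b_i/\delta\in\fm E$. Apply \ref{lem:schwarz} to the $g_i$, taking $v(w)$ so small that $w$ divides $\delta$, that $w^d$ divides $\alpha$, and that $v(w^d)\leq v(s)/2$. We obtain $L\subseteq Q=C'[W]/(W-w)^n$, and $b_i/w\in L$.

\emph{Two lattices.} Put $t=w-W$. The $R'$-algebra $L$ is generated by the nilpotent elements $t$ and $g_i-g_i(w)$. So it is finite free over $R'$, and it spans $Q$ over $C'$. Put
\[
Q_0=C[t,tb_1,\dots,tb_r]\subseteq Q,\qquad Q_1=Q_0+uQ_0,\qquad L_i=Q_i\cap L,\qquad\Lambda_i=\Hom_R(L_i,R)\quad(i=0,1).
\]
The spaces $Q_i$ are finite dimensional over $C$. Choose a basis of $L$, of cardinality $n$, and clear denominators by a primitive polynomial in $R[u]$. This identifies $L_i$ with a saturated submodule of $(R[u]_{\leq e})^n$ for some $e$. Hence $L_i$ is finite free over $R$. The ring $L_0$ contains $t$, $tu$ and the $tb_i/w$. It acts on $L_1$, $\Lambda_0$ and $\Lambda_1$, and we have $L_0+uL_0\subseteq L_1$ and $tL_1\subseteq L_0$.

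\emph{The module.} Put $\overline\Lambda=\Lambda_0/W\Lambda_0$ and $V=w^d\overline\Lambda$. These are finitely presented over $R$. Let $p=\sum_{e\leq d}p^{(e)}$ be one of the generating relations, split into homogeneous parts. Since $t\equiv w$ modulo $WL_0$, we have
\[
0=t^dp(b)=\sum_et^{d-e}w^ep^{(e)}(tb/w)\equiv w^dp(tb/w)\pmod{WL_0}.
\]
So letting $b_i$ act as $tb_i/w$ makes $V$ a $B/WB$-module. If $b_i\in C(W)$, then $b_i/w\in L_0$, so $tb_i/w\equiv b_i$ modulo $WL_0$. Such a generator thus acts as its own image in $L_0$.

(1) The element $W$ is invertible in $Q_0$. If $s\overline\Lambda=0$, then $s/W$ preserves $\Lambda_0$, hence also its dual $L_0$. This gives $s\in WL$, contrary to \ref{lem:schwarz}. So $s\overline\Lambda\neq0$, and (1) follows because $\pi w^d$ divides $s$.

(2) Consider the map of vector bundles
\[
T_1-uT_0:L_0\otimes\cO(-1)\longrightarrow L_1\otimes\cO\qquad\text{on }\PP^1_R.
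\]
Both $L_i/\fm L_i$ embed in the $k(u)$-vector space $L/\fm L$, and $k(u)\otimes_k\overline k=\overline k(u)$ is a field. So the map is injective at every $\overline k$-point. The cokernel of its transpose is of finite type, with closed support disjoint from the special fibre. It is therefore zero.

On $L_0[T]$, the operator $tT-tu$ factors as $L_0[T]\xrightarrow{T-u}L_1[T]\xrightarrow{t}L_0[T]$. We have just seen that the transpose $\Lambda_1[T]\to\Lambda_0[T]$ of the first map is surjective. The transpose of the second has image containing $t\Lambda_1[T]$, since multiplication by $t$ on $L_1$ factors through $L_0$. Hence $(tT-tu)\Lambda_0[T]\supseteq t\Lambda_0[T]$. Now reduce modulo $W$ and multiply by $(\alpha/w)w^d$. On $V$, the elements $\alpha$ and $\alpha u$ of $B$ act as $(\alpha/w)t$ and $(\alpha/w)tu$. We obtain $(\alpha T-\alpha u)V[T]\supseteq\alpha V[T]$. The other chart of $\PP^1_R$ gives the other assertion.

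(3) The element $\alpha z$ does not vanish at $w$. So it is a unit of $Q_0$ and acts injectively on $\Lambda_0$. If $\alpha z\lambda=W\mu$ in $\Lambda_0$, then $\alpha z(\alpha^2\lambda-\alpha z'\mu)=0$, whence $\alpha^2\lambda=\alpha z'\mu$. Thus $\alpha^2\Ker(\alpha z)\subseteq\alpha z'\overline\Lambda$ in $\overline\Lambda$. As $w^d$ divides $\alpha$, this gives (3).
\end{proof}

\begin{para}\label{para:construction}
Choose nonzero $\alpha_j\in\fm$ $(j\in\NN)$ with $v(\alpha_j)\to0$, and put $a=(\alpha_j)_j\in E^\NN$. There is a countable subring $\sF\subseteq E^\NN$ with the following two properties.
\begin{enumerate}
\item It contains $a$, the constant sequences, the finitely supported sequences, and every sequence in $R^\NN$ which is eventually equal to $\pi\alpha_j^{-c}$ for some $\pi\in\fm$ and $c\in\NN$.
\item For any $\phi_1,\dots,\phi_r\in\sF$, there are $z,z'\in\sF\cap D^\NN$ and $\phi_i',c_i\in\sF$ such that
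\begin{equation}\label{eq:bezout}
W=zz',\qquad\phi_i=z\phi_i',\qquad c_0z'+\sum_{i=1}^rc_i\phi_i'=1.
\end{equation}
\end{enumerate}
Indeed, by \ref{lem:bezout} the equations \eqref{eq:bezout} can be solved componentwise. Start with the countable ring generated by the elements in (1), adjoin one solution for each finite tuple, and repeat countably many times.

Enumerate $\sF=\{x^{(0)},x^{(1)},\dots\}$. By \ref{lem:model}, choose a model $B_j=B_j[u]\cap B_j[u^{-1}]$ containing $\varpi/W$, $\alpha_ju$ and $\alpha_jx^{(i)}_j$ for all $i\leq j$. Let $V_j$ be given by \ref{prop:module} for $B_j$, $\alpha_j$, and all factorizations in $D$ of the form $W=x^{(i)}_jx^{(i')}_j$ with $i,i'\leq j$. Put
\[
\sB=\sF\cap\prod_jB_j,\qquad V=\bigoplus_jV_j,\qquad A=(\sB/W\sB)\oplus V,\qquad b=au\in\sB,
\]
where $V$ is an ideal of square zero in $A$. Since $\varpi/W\in\sB$, we have $\varpi A=0$. Moreover $\sB=\sB[u]\cap\sB[u^{-1}]$ inside $\sF$, as one checks componentwise.

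Let $1_j$ and $1_{\geq j}$ be the obvious idempotents of $\sB$. For each $x\in\sF$ we have $1_{\geq j}ax\in\sB$ for large $j$. For each $\pi\in\fm$ and $c\in\NN$ we have $1_{\geq j}\pi\in a^c\sB$ for large $j$.
\end{para}

\begin{lem}\label{lem:coherent}
The rings $A$, $A[T]/(aT-b)$ and $A[T]/(a-bT)$ are almost coherent.
\end{lem}
\begin{proof}
Consider the following property of a $\sB$-algebra $A'$:
\begin{itemize}
\item[$(*)$] for every linear map $\phi:A'^r\to A'$, there are $j,c\in\NN$ such that $1_{\geq j}a^c\Ker\phi$ lies in a finitely generated submodule of $\Ker\phi$.
\end{itemize}
If $A'$ is one of the three rings, each $1_jA'$ is of finite presentation over $R$, hence coherent. Given $\pi\in\fm$, we can enlarge $j$ in $(*)$ so that $1_{\geq j}\pi\in a^c\sB$. Then $\Ker\phi$ is of $\pi$-finite type. It is therefore enough to prove $(*)$.

We first prove it for $A$, $\sB[u]/(W)$ and $\sB[u^{-1}]/(W)$. Write such a ring as $A'=(\sC/W\sC)\oplus V'$, where $\sB\subseteq\sC\subseteq\sF$ and $V'$ is $V$ or $0$. We may multiply everything by $1_{\geq j}$ for large $j$, and we omit this idempotent from the notation. We can then assume that the entries of $\phi$ come from elements $\phi_i\in\sC$. Choose a solution of \eqref{eq:bezout}. Enlarging $j$, we may assume that $az$, $az'$, $a\phi_i'$ and $ac_i$ all lie in $\sB$, and that the components of $W=zz'$ are among the factorizations used to construct the modules $V_j$. Then
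\[
a^3\Ker(az:A'\to A')\subseteq az'A'.
\]
On $V'$ this is \ref{prop:module}(3). On $\sC/W\sC$ it holds because $azx=Wy$ implies $a^2x=az'y$ in $\sF$.

Let $\theta$ be the row $(a\phi_i')_{i}$ and $\gamma$ the column $(ac_i)_{i}$, for $1\leq i\leq r$. In $A'$ we have
\[
(az)\theta=a^2\phi,\qquad\phi\gamma=az,\qquad(az)(az')=0.
\]
So $(az')\gamma$ and the columns of the matrix $a^2\mathrm{id}-\gamma\theta$ lie in $\Ker\phi$. If $x\in\Ker\phi$, then $az$ kills $\theta x$, so $a^3\theta x=(az')y$ for some $y\in A'$. Consequently
\[
a^5x=a^3(a^2\mathrm{id}-\gamma\theta)x+y(az')\gamma,
\]
which proves $(*)$ for these three rings.

Next, $(*)$ lifts along a surjection whose kernel is killed by $a$: lift the finitely many generators and multiply them by $a$. It remains to check that the kernels of
\[
A[T]/(aT-b)\longrightarrow\sB[u]/(W),\qquad A[T]/(a-bT)\longrightarrow\sB[u^{-1}]/(W)
\]
are killed by $a$. For the summands coming from $V$, this is \ref{prop:module}(2). If $p=\sum p_lT^l\in\sB[T]$ vanishes at $u$, then $p=(T-u)\sum q_iT^i$ with
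\[
q_i=\sum_{l>i}p_lu^{l-i-1}=-\sum_{l\leq i}p_lu^{l-i-1}\in\sB[u]\cap\sB[u^{-1}]=\sB.
\]
Hence $ap\in(aT-b)\sB[T]$. Reversing the order of the coefficients gives the same statement for $u^{-1}$ and $a-bT$. Reducing modulo $W$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \ref{thm:example}]
Take $A$, $a$, $b$ from \ref{para:construction}. By \ref{lem:coherent}, $\cO_S$ and $\cO_X$ are almost coherent. Let $J$ be the kernel of $A\to H^0(X,\cO_X)$. It contains $aV$ by \ref{prop:module}(2). Each element of $J$ is killed by a power of $a$, because $f$ is an isomorphism where $a$ is invertible.

Suppose that $H^0(X,\cO_X)$ is almost coherent, and choose $\pi\in\fm$ with $v(\pi)<v(s)/2$. Then $J$ is of $\pi$-finite type, so $\pi a^cJ=0$ for some $c$. It follows that $\pi\alpha_j^{c+1}V_j=0$ for every $j$. For large $j$ this contradicts \ref{prop:module}(1).
\end{proof}

\section{Remarks on the Hypotheses}

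\begin{para}
Neither the coherence of $\cO_S$ nor the finite presentation of $f$ can be omitted from \ref{thm:main}(1). For the latter, take the inclusion of the closed point in the spectrum of a non-discrete valuation ring of rank one.

For the former, let $B=k[a,b]$ with $k$ a field, let $M=H^2_{(a,b)}(B)$, and let $A=B\oplus M$ with $M$ of square zero. Let $X_0$ be the blow-up of $\Spec B$ at the origin. The ideal $(a,b)$ is locally principal on $X_0$, so $M\otimes_B\cO_{X_0}=0$. Thus $X=X_0\otimes_BA\cong X_0$ is Noetherian, and it is projective and of finite presentation over $A$. But $H^0(X,\cO_X)=A/M$ is not a coherent $A$-module, since $M$ is not finitely generated.
\end{para}

\begin{para}
In cases (1) and (2) of \ref{thm:main}, with $S=\Spec A$, every almost coherent $\cO_X$-module $\cM$ is in fact almost pseudo-coherent relative to $A$. Indeed, for $G$ pseudo-coherent, the cohomology sheaves of $\cM\lt G$ are almost coherent, hence good, and \ref{thm:kiehl} applies.

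Corollary \ref{cor:dichotomy} settles the need for flatness over the rings $\cO_{\overline K}$. We have not settled it over a non-discrete valuation ring of rank one whose residue field is countable but whose quotients $R/\varpi R$ ($0\neq\varpi\in\fm$) are all uncountable. The criterion \ref{cor:criterion} applies to each individual morphism in that case as well.
\end{para}

\begin{thebibliography}{99}
\bibitem{AG} A.~Abbes and M.~Gros, \emph{Les suites spectrales de Hodge--Tate}, Ast\'erisque 448 (2024). Numbering as cited in \cite{He}.
\bibitem{Glaz} S.~Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math.\ 1371, Springer, 1989.
\bibitem{EGA4} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ.\ Math.\ IH\'ES 28 (1966).
\bibitem{Hall} J.~Hall, \emph{GAGA theorems}, arXiv:1804.01976.
\bibitem{HL} J.~Hall and O.~Li, \emph{Finiteness theorems for pseudo-coherent complexes on algebraic stacks}, arXiv:2609.24420.
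\bibitem{He} T.~He, \emph{Almost coherence of higher direct images}, arXiv:2212.01797.
\bibitem{Her} D.~A.~Herrero, \emph{Normal limits of nilpotent operators}, Indiana Univ.\ Math.\ J.\ 23 (1974), 1097--1108.
\bibitem{Kiehl} R.~Kiehl, \emph{Ein ``Descente''-Lemma und Grothendiecks Projektionssatz f\"ur nichtnoethersche Schemata}, Math.\ Ann.\ 198 (1972), 287--316.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.
\bibitem{Zav} B.~Zavyalov, \emph{Almost coherent modules and almost coherent sheaves}, arXiv:2110.10773.
\bibitem{Zhang} X.~Zhang, \emph{Almost coherent rings}, arXiv:2601.12059.
\end{thebibliography}

\end{document}
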